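\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\mH}{\mathcal H}
\newcommand{\mS}{\mathcal S}
\newcommand{\mI}{\mathcal I}
\newcommand{\ow}{\operatorname{Op}^w}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{Index}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{A short proof of topological charge conservation\\ for continuous insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Bal's topological charge conservation for elliptic pseudo-differential Hamiltonians $H$ on $\Rm^d$ that confine all spatial variables but one. That result identifies the line conductivity of $H$ with the index of the operator $F$ obtained by adding an imaginary domain wall in the last variable, and with a Fedosov-H\"ormander integral. The original proof extracts the integral from a semiclassical expansion of the conductivity to order $d-1$.

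We compare Fredholm operators instead. The conductivity is the index of a Toeplitz operator. A Cayley transform turns this operator into $H$ plus a bounded imaginary wall, and the resolvent identity shows that raising the wall does not change the index. The argument is the same in every dimension and applies to a larger class of symbols.
\end{abstract}

\section{Introduction}

This paper concerns the current carried by a topological insulator along a line defect, such as an interface in the plane or a hinge in space. The insulator is described by a self-adjoint pseudo-differential operator $H$ of order $m>0$ on $L^2=L^2(\Rm^d;\Cm^n)$. Domain walls confine the variables $x'=(x_1,\dots,x_{d-1})$, so that propagation takes place along $x_d$.

Call a bounded measurable function $\Rm\to\Rm$ a switch function if it equals $0$ near $-\infty$ and $1$ near $+\infty$. Throughout, $P=P(x_d)$ and $\varphi$ are smooth switch functions and $\Pi=\Pi(x_d)$ is a switch function with values in $\{0,1\}$. Three objects are attached to $H$:
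\begin{equation}\label{eq:objects}
 \sigma_I=\Tr\, i[H,P]\varphi'(H),\qquad
 T=\Pi\, e^{2\pi i\varphi(H)}\,\Pi\big|_{\Ran\Pi},\qquad
 F=H-iM(x_d),
\end{equation}
where $M(t)=\aver{t}^{m-1}t$ and $\aver{t}=(1+|t|^2)^{1/2}$. They are the line conductivity, a Toeplitz operator, and the operator whose index defines the topological charge. The main theorem of Bal \cite[Theorem 4.1]{Bal}, together with its companion \cite[Theorem 3.2]{Bal}, asserts that
\begin{equation}\label{eq:intro}
 2\pi\sigma_I=\ind T=\ind F=\mI(a),
\end{equation}
with $\mI(a)$ the Fedosov-H\"ormander integral \eqref{eq:FH} of the symbol $a$ of $F$.

The last equality in \eqref{eq:intro} is the classical index theorem on $\Rm^d$ \cite{Fedosov,Hormander}. The first one belongs to a long line of results on edge currents \cite{SKR,EG,KS,CG,Bal22}. The difficulty is to connect the two pairs, and \cite{Bal} does so by computing $\sigma_I$. The symbol is first made independent of $x_d$ and isotropic. The Helffer-Sj\"ostrand formula is then expanded semiclassically to order $d-1$, the relevant term is symmetrized over the phase space variables, and the Stokes theorem produces $\mI(a)$. See \cite{Bal22,QB} for the planar case and \cite{BalReview} for a survey. The recent correspondences \cite{Bal26a,Bal26b}, which rely on spectral flow, are two-dimensional and do not cover the setting of \cite{Bal}.

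\medskip

Our aim is to prove $\ind T=\ind F$ directly, so that none of these steps is needed. The starting point is the identity
\begin{equation}\label{eq:cayley}
 \big(H-i\lambda(2P-1)\big)(H+i\lambda)^{-1}=1+P\Big(\frac{H-i\lambda}{H+i\lambda}-1\Big),\qquad\lambda>0.
\end{equation}
The left side is $H$ with a bounded imaginary wall, multiplied by an isomorphism. The right side is, up to a compact operator, the Toeplitz operator of a unitary function of $H$ that winds once around the circle, as $e^{2\pi i\varphi}$ does. The same identity with $\lambda$ replaced by a function of $x_d$ takes us from the bounded wall to $M(x_d)$.

Section \ref{sec:setting} describes the Hamiltonians and constructs their resolvents. Section \ref{sec:current} proves $2\pi\sigma_I=\ind T$ from the Duhamel formula. Section \ref{sec:tcc} proves $\ind T=\ind F$ and completes the proof of \eqref{eq:intro} under the assumptions of \cite{Bal}. Section \ref{sec:extension} is a complement, which removes the assumption on $a$ needed to quote the index theorem. No lemma of \cite{Bal} is used. We rely on the textbook facts stated in Appendix \ref{sec:calculus} and, for the last equality in \eqref{eq:intro} only, on the Fedosov-H\"ormander theorem, which \cite{Bal} quotes for the same purpose.

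\medskip

The method has clear antecedents. The use of \eqref{eq:cayley}, and the idea of modifying an operator on one side of a cut at a time, come from Higson's proof \cite{Higson} of Roe's index theorem for Dirac operators on partitioned manifolds \cite{Roe}. Ludewig and Thiang \cite{LT} applied the partitioned index to boundary currents. Other relations between Toeplitz and Callias-type indices may be found in \cite{Bunke,SBS,vdD}. Section \ref{sec:current} is a condensed form of the arguments in \cite{ASS,KS,CG,Bal22}. What we add is the observation that these ideas replace the whole semiclassical computation of \cite{Bal}, and an implementation for operators of any order with unbounded walls.

\section{Elliptic Hamiltonians and Fredholm operator}\label{sec:setting}

\paragraph{Class of Hamiltonians.}
Write $X=(x,\xi)\in\Rm^{2d}$ and $w=\aver{(x',\xi)}$. For an order function $\mu$, the class $S(\mu)$ consists of the matrix-valued symbols whose derivatives of all orders are $O(\mu)$. We set $\Psi(\mu)=\ow S(\mu)$ and denote by $\mH(\mu)$ the associated Sobolev space; see Appendix \ref{sec:calculus}. We assume that $H=\ow b$, where $b$ is Hermitian and, for some $0<\delta\le\min(1,m)$,
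\begin{equation}\tag{H}\label{eq:H}
\begin{gathered}
 b\in S(w^m),\qquad \partial_xb\in S(w^m\aver{x'}^{-\delta}),\qquad \partial_\xi b\in S(w^m\aver{\xi}^{-\delta}),\\
 |b(X)v|\ge (C^{-1}w^m-C)|v|\quad\text{for all } X\in\Rm^{2d},\ v\in\Cm^n.
\end{gathered}
\end{equation}
When $d=1$, we read $\aver{x'}=1$. The operator $F$ has symbol $a=b-iM(x_d)$ and domain $\mH(\aver X^m)$, the isotropic Sobolev space of order $m$ used in \cite{Bal}.

Hypothesis \eqref{eq:H} covers the Hamiltonians of \cite{Bal}. These are built from a Hermitian symbol $a_k$ of size $n_k$, with $0\le k\le d-1$, such that
\begin{equation}\label{eq:Bal}
 \aver x^{|\alpha|}\aver\xi^{|\beta|}|\partial_x^\alpha\partial_\xi^\beta a_k|\le C_{\alpha\beta}w_k^m,\qquad |\det a_k|^{1/n_k}\ge C^{-1}w_k^m-C,
\end{equation}
where $w_k=\aver{(x_1,\dots,x_k,\xi)}$. One then takes $b=\hat a_k+\sum_{k<j<d}M(x_j)\Gamma_j$. Here $\hat a_k$ is the tensor product of $a_k$ with a constant Hermitian involution, and the $\Gamma_j$ are constant Hermitian involutions that anticommute with each other and with $\hat a_k$. The derivative bounds in \eqref{eq:H} hold with $\delta=\min(1,m)$, because $w_k\le w$ and $M'\in S(\aver t^{m-\delta})$. The two bounds in \eqref{eq:Bal} show that all singular values of $a_k$ are comparable to $w_k^m$ when $w_k$ is large. Since $b^2=\hat a_k^2+\sum M(x_j)^2$, the lower bound in \eqref{eq:H} follows.

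We work with \eqref{eq:H} because adding walls does not preserve \eqref{eq:Bal}. For example, in dimension two the term $x_1\sigma_3$ violates the first bound in \eqref{eq:Bal} as $x_2\to\infty$.

\paragraph{Locality and resolvents.}
Two properties of these operators will be used. The first is that an operator couples the two ends of the $x_d$ axis only near the origin.

\begin{lemma}\label{lem:local}
Let $f_\pm(x_d)\in S(\aver{x_d}^m)$, with $f_+=0$ near $-\infty$ and $f_-=0$ near $+\infty$. If $A\in\Psi(\mu)$, then $f_+Af_-$ and $f_-Af_+$ belong to $\Psi(\mu\aver{x_d}^{-L})$ for every $L$.
\end{lemma}
\begin{proof}
The order functions $e_\pm=\aver{\max(\pm x_d,0)}$ satisfy $e_+e_-=\aver{x_d}$, and $f_\pm\in S(e_\pm^m e_\mp^{-L-m})$. Apply the composition rule (A1).
\end{proof}

The second is that $H$ becomes invertible once an imaginary potential of constant sign is added. Fix $t_0>0$ such that $P(t)=1$ for $t\ge t_0$ and $P(t)=0$ for $t\le-t_0$. Let $V_+\ge0$ be smooth, equal to $0$ for $t\le t_0$ and to $M(t)$ for large $t$, and let $V_-(t)=V_+(-t)$. In what follows, $V=V(x_d)$ is one of the three functions
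\[
 0,\qquad V_+,\qquad V_++V_-.
\]

\begin{lemma}\label{lem:resolvent}
Let $\mu=w^m+V$. For $\lambda$ large, the operators $H\pm i(\lambda+V)$ have inverses in $\Psi(\mu^{-1})\subset\Psi(w^{-m})$, and hence are isomorphisms from $\mH(\mu)$ to $L^2$. In particular, $H$ is self-adjoint with domain $\mH(w^m)$.
\end{lemma}
\begin{proof}
Set $\kappa=\delta/m$ and
\begin{equation}\label{eq:weights}
 \mu_x=w^m\aver{x'}^{-\delta}+\mu^{1-\kappa},\qquad \mu_\xi=w^m\aver{\xi}^{-\delta}+\mu^{1-\kappa}.
\end{equation}
Both weights are at most $2\mu$. Since $w\le\aver{x'}\aver\xi$, we also have
\begin{equation}\label{eq:gain}
 \mu_x\mu_\xi\le4\mu^{2-\kappa}.
\end{equation}
Let $p=b\pm i(\lambda+V)$ with $\lambda\ge1$. The derivatives $\partial_xp\in S(\mu_x)$ and $\partial_\xi p\in S(\mu_\xi)$ do not depend on $\lambda$. As $b$ is Hermitian, $|pv|^2=|bv|^2+(\lambda+V)^2|v|^2$, so that $q=p^{-1}$ satisfies $|q|\le C(\mu+\lambda)^{-1}$. Differentiating $\partial q=-q(\partial p)q$ repeatedly shows that $q\in S(\mu^{-1})$ and that all derivatives of $\partial_xq$ are $O((\mu+\lambda)^{-2}\mu_x)$. The same holds with $\xi$ in place of $x$.

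Now $(\mu+\lambda)^{-2}\le\lambda^{-\kappa}\mu^{\kappa-2}$. By (A2) and \eqref{eq:gain}, the symbols $p\sharp q-1$ and $q\sharp p-1$ are $O(\lambda^{-\kappa})$ in $S(1)$. For $\lambda$ large, $\ow(p\sharp q)$ and $\ow(q\sharp p)$ are thus invertible on $L^2$, with inverses in $\Psi(1)$ by (A4). Hence $\ow p$ has a right and a left inverse in $\Psi(\mu^{-1})$, and these coincide.

Finally, $H$ is symmetric on $\mS$, hence on $\mH(w^m)$ by density. It is self-adjoint because $H\pm i\lambda$ are onto.
\end{proof}

From now on, $\lambda$ is fixed and large enough for all three choices of $V$.

\paragraph{Integral formula.}
For a matrix-valued symbol $p$ that is invertible for $|X|\ge R$, define
\begin{equation}\label{eq:FH}
 \mI(p)=-\frac{(d-1)!}{(2\pi i)^d(2d-1)!}\int_{|X|=R}\tr\,(p^{-1}dp)^{2d-1},
\end{equation}
where the sphere bounds the ball oriented by $d\xi_1\wedge dx_1\wedge\dots\wedge d\xi_d\wedge dx_d>0$. The form is closed, so the value does not depend on $R$. We quote the following from \cite[Theorems 19.3.1 and 19.3.1$'$]{Hormander}; see also \cite{Fedosov}.

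\begin{theorem}[Fedosov, H\"ormander]\label{thm:FH}
Suppose that $|\partial_x^\alpha\partial_\xi^\beta p|\le C_{\alpha\beta}\aver x^{-|\alpha|}\aver\xi^{-|\beta|}$ for all $\alpha,\beta$, and that $p^{-1}$ exists and is bounded for $|X|\ge R$. Then $\ow p$ is a Fredholm operator on $L^2$ with index $\mI(p)$.
\end{theorem}

It applies to $F$ after the usual reduction of order. Let $\tilde a=\aver X^{-m}a\in S(1)$. Since $|av|^2=|bv|^2+M^2|v|^2$, this symbol has a bounded inverse outside a ball, and $\mI(\tilde a)=\mI(a)$ because $\aver X$ is constant on spheres. The operator $J=\ow\aver X^{-m}$ is elliptic in the isotropic calculus and formally self-adjoint, so it is Fredholm of index zero from $L^2$ to $\mH(\aver X^m)$ \cite[\S25]{Shubin}. By (A2), $FJ-\ow\tilde a\in\Psi(\aver X^{-1})$ is compact. Therefore $F$ is Fredholm if and only if $\ow\tilde a$ is, and then
\begin{equation}\label{eq:order}
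 \ind F=\ind\ow\tilde a.
\end{equation}
The hypothesis $a\in E\tilde S^m$ of \cite[Theorem 4.1]{Bal} says that $\tilde a$ satisfies the assumptions of Theorem \ref{thm:FH}. In that case $\ind F=\mI(a)$ follows at once.

\section{Line conductivity and Toeplitz index}\label{sec:current}

The symbol calculus enters this section only through the next lemma. Note that $P\in\Psi(1)$ preserves the domain of $H$.

\begin{lemma}\label{lem:trace}
For $g\in C_c^\infty(\Rm)$, the operators $[H,P]g(H)$ and $(P-\Pi)g(H)$ are trace-class.
\end{lemma}
\begin{proof}
As in \cite{Bal}, write $[H,P]=(1-P)HP-PH(1-P)$. By Lemma \ref{lem:local}, this operator is in $\Psi(w^m\aver{x_d}^{-L})$ for every $L$. So is multiplication by a function $\chi(x_d)$, $\chi\in C_c^\infty(\Rm)$, which we choose such that $P-\Pi=(P-\Pi)\chi$. Multiplying either operator on the right by $(H+i\lambda)^{-L}\in\Psi(w^{-mL})$ gives a trace-class operator for $L$ large, by (A3). It remains to observe that $(H+i\lambda)^Lg(H)$ is bounded.
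\end{proof}

We deduce a chain rule under the trace.

\begin{lemma}\label{lem:chain}
Let $f\in C_c^\infty(\Rm)$ and let $k$ be smooth and bounded. Then $[f(H),\Pi]$ is trace-class and
\begin{equation}\label{eq:chain}
 \Tr\,[f(H),\Pi]\,k(H)=\Tr\,[H,P]\,(f'k)(H).
\end{equation}
\end{lemma}
\begin{proof}
Let $g\in C_c^\infty(\Rm)$ and $K=[H,P]g(H)$. The Duhamel formula gives
\[
 [e^{itH},P]\,g(H)=i\int_0^te^{i(t-\tau)H}Ke^{i\tau H}\,d\tau .
\]
The integrand is continuous in trace norm. The left side thus has trace norm at most $|t|\,\|K\|_1$ and trace $it\Tr Ke^{itH}$. Writing $f(E)=\int\hat f(t)e^{itE}dt$ and integrating in $t$, we find that for all $f,g\in C_c^\infty(\Rm)$ the operator $[f(H),P]g(H)$ is trace-class and
\begin{equation}\label{eq:duhamel}
 \Tr\,[f(H),P]\,g(H)=\Tr\,[H,P]\,(f'g)(H).
\end{equation}

Now choose $g$ real and equal to $1$ near the support of $f$, and abbreviate $f(H)$ to $f$, and so on. Then
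\[
 [f,P]=[gf,P]=g[f,P]+[g,P]f.
\]
Both terms are trace-class, the first being the adjoint of $-[\bar f,P]g$. By cyclicity and \eqref{eq:duhamel},
\[
 \Tr\,[f,P]k=\Tr\,[f,P]kg+\Tr\,[g,P]fk=\Tr\,[H,P](f'g+g'f)k=\Tr\,[H,P]f'k.
\]
To replace $P$ by $\Pi$, let $Q=P-\Pi$. Lemma \ref{lem:trace} shows that $Qf$, $Qg$ and $fQ=(Q\bar f)^*$ are trace-class. Hence $[f,Q]$ is trace-class, and
\[
 \Tr fQk=\Tr g(fQk)=\Tr f(Qgk)=\Tr Qgkf=\Tr Qfk,
\]
which says that $\Tr\,[f,Q]k=0$.
\end{proof}

\begin{theorem}\label{thm:current}
The operator $T$ is Fredholm and $\ind T=2\pi\sigma_I$.
\end{theorem}
\begin{proof}
Let $u=e^{2\pi i\varphi}$ and $U=u(H)$. Since $u-1\in C_c^\infty(\Rm)$, Lemma \ref{lem:chain} shows that $[U,\Pi]$ is trace-class. So are $A=(1-\Pi)U\Pi$ and $B=\Pi U(1-\Pi)$. On $\Ran\Pi$ we have $1-T^*T=A^*A$ and $1-TT^*=BB^*$. The diagonal blocks of $U\Pi U^*-\Pi=[U,\Pi]U^*$ with respect to $\Pi$ are $AA^*$ and $-BB^*$. By (A5), $T$ is Fredholm and
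\[
 \ind T=\Tr A^*A-\Tr BB^*=\Tr\,[U,\Pi]U^*.
\]
Now apply \eqref{eq:chain} with $f=u-1$ and $k=\bar u$, for which $f'k=2\pi i\varphi'$.
\end{proof}

\section{Conservation of the topological charge}\label{sec:tcc}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. Then $i[H,P]\varphi'(H)$ is trace-class, the operators $T$ and $F$ are Fredholm, and
\[
 2\pi\sigma_I=\ind T=\ind F=-\frac{(d-1)!}{(2\pi i)^d(2d-1)!}\int_{|X|=R}\tr\,(a^{-1}da)^{2d-1}
\]
for all $R$ large enough.
\end{theorem}
\begin{proof}
The first equality is Theorem \ref{thm:current}. The last one was obtained after \eqref{eq:order} under the hypothesis of \cite{Bal}; Lemma \ref{lem:extension} below gives it in general. We prove the middle one.

Let $s=2P-1$. For $N=\lambda+V$ and $\eps=\pm1$, define
\[
 F_N=H-isN:\ \mH(w^m+V)\to L^2,\qquad G_N=(H+i\eps N)^{-1}.
\]
Then
\begin{equation}\label{eq:key}
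 F_NG_N=1-i(s+\eps)NG_N.
\end{equation}
By Lemma \ref{lem:resolvent}, $G_N$ is an isomorphism from $L^2$ onto the domain of $F_N$. Thus $F_N$ is Fredholm exactly when the right side of \eqref{eq:key} is, and the two indices agree.

\medskip\noindent\emph{From $T$ to a bounded wall.}
By Lemmas \ref{lem:trace} and \ref{lem:chain} and uniform approximation, $[f(H),\Pi]$ and $(P-\Pi)f(H)$ are compact for every continuous $f$ vanishing at infinity. For $0\le t\le1$, set
\[
 \varphi_t(E)=(1-t)\varphi(E)+t\Big(\frac12+\frac1\pi\arctan\frac E\lambda\Big),\qquad u_t=e^{2\pi i\varphi_t}.
\]
Each $u_t-1$ vanishes at infinity, so the unitary operator $u_t(H)$ commutes with $\Pi$ modulo compact operators. Hence
\[
 T_t=1+\Pi\,(u_t(H)-1)\,\Pi
\]
is a norm-continuous path of Fredholm operators. It starts at $T_0=T\oplus1$. At the other end, $u_1(E)=(E-i\lambda)/(E+i\lambda)$, so that $T_1$ differs by a compact operator from
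\[
 1+P(u_1(H)-1)=1-2i\lambda P(H+i\lambda)^{-1}.
\]
This is \eqref{eq:key} for $N=\lambda$ and $\eps=1$. Therefore $F_\lambda$ is Fredholm and $\ind F_\lambda=\ind T$.

\medskip\noindent\emph{Raising the wall, one side at a time.}
Consider the two cases
\[
 (N,N',\eps)=(\lambda,\ \lambda+V_+,\ -1)\qquad\text{and}\qquad(N,N',\eps)=(\lambda+V_+,\ \lambda+V_++V_-,\ +1).
\]
In both, $(s+\eps)(N'-N)=0$ by the choice of $t_0$. Using \eqref{eq:key} and the resolvent identity, we get
\[
 F_{N'}G_{N'}-F_NG_N=-i(s+\eps)N\,(G_{N'}-G_N)=-\eps\,(s+\eps)N\;G_{N'}\;(N'-N)\;G_N.
\]
The functions $(s+\eps)N$ and $N'-N$ vanish at opposite ends of the $x_d$ axis, and $G_N,G_{N'}\in\Psi(w^{-m})$. By Lemma \ref{lem:local}, the right side belongs to $\Psi(w^{-2m}\aver{x_d}^{-1})$ and is compact. So $F_{N'}$ is Fredholm with the same index as $F_N$.

It follows that $F_N$ has the index of $T$ for $N=\lambda+V_++V_-$. For this $N$, the weight $w^m+V$ is comparable to $\aver X^m$, so $F_N$ and $F$ have the same domain. Their difference $F-F_N=i(sN-M)$ is a bounded function. The domain embeds compactly in $L^2$, and we conclude that $F$ is Fredholm with $\ind F=\ind T$.
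\end{proof}

\section{Integral formula for more general symbols}\label{sec:extension}

This section is not needed when $a\in E\tilde S^m$. That condition fails, however, for some natural symbols. An example is the wall $M(x_d)$ itself when $d\ge2$ and $m=2$, since $M'''$ does not decay in $x'$. We show that \eqref{eq:H} suffices, by a scaling argument in the spirit of \cite{Fedosov} and \cite[\S19.3]{Hormander}.

\begin{lemma}\label{lem:extension}
Under \eqref{eq:H}, $\ind F=\mI(a)$.
\end{lemma}
\begin{proof}
Let $\tilde a^{-1}$ be bounded for $|X|\ge R$. Choose a smooth non-decreasing function $\theta$ with $\theta(r)=r$ for $r\le R+1$ and $\theta$ constant for large $r$. Put $p(X)=\tilde a(\theta(|X|)X/|X|)$. This symbol equals $\tilde a$ for $|X|\le R+1$, is invertible for $|X|\ge R$, and is homogeneous of degree zero near infinity. Theorem \ref{thm:FH} gives $\ind\ow p=\mI(a)$.

Define $c=1$ for $|X|\le R+1$ and $c=p^{-1}\tilde a$ for $|X|\ge R$. Then $\tilde a=pc$, and $c$ is invertible everywhere with $c^{\pm1}\in S(1)$. By (A2), $\ow\tilde a-\ow p\,\ow c\in\Psi(\aver X^{-1})$ is compact. In view of \eqref{eq:order}, it suffices to show that $\ow c$ is Fredholm of index zero.

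For $0<t\le1$, let $c_t(X)=c(tX)$ and
\[
 r_t=1-c_t^{-1}\sharp c_t,\qquad \tilde r_t=1-c_t\sharp c_t^{-1}.
\]
Take $\mu=\aver X^m$ in \eqref{eq:weights}; the bound \eqref{eq:gain} still holds. By \eqref{eq:H}, we have $\partial_xc_t^{\pm1}\in S(\mu_x/\mu)$ and $\partial_\xi c_t^{\pm1}\in S(\mu_\xi/\mu)$, locally uniformly in $t\in(0,1]$. By (A2), $r_t$ and $\tilde r_t$ are then locally bounded in $S(\aver X^{-\delta})$. For an integer $L>2d/\delta$, (A3) and (A5) show that $\ow c_t$ is Fredholm and that
\[
 \ind\ow c_t=(2\pi)^{-d}\int_{\Rm^{2d}}\tr\big(r_t^{\sharp L}-\tilde r_t^{\sharp L}\big)\,dX.
\]
The integrand is $O(\aver X^{-L\delta})$ locally uniformly in $t$. It is continuous in $t$ for each $X$, by (A1), because $t\mapsto c_t^{\pm1}$ is continuous with values in $S(\aver X)$. By dominated convergence, the index is continuous in $t$, hence constant.

As $t\to0$, $\nabla c_t^{\pm1}=O(t)$ in $S(1)$, so $r_t,\tilde r_t\to0$ in $S(1)$ by (A2). Thus $\ow c_t$ is invertible for small $t$, and the constant is zero.
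\end{proof}

\appendix
\section{Notation and symbol calculus}\label{sec:calculus}

We collect the standard results used above. For (A1)--(A4), see \cite[Chapters 7--9]{DS} and \cite[Chapters 4 and 8]{Zworski}.

\medskip\noindent{\bf Symbols.}
An order function is a positive function on $\Rm^{2d}$ such that $\mu(X)\le C\aver{X-Y}^K\mu(Y)$ for some $C$ and $K$. Sums, products and real powers of order functions are order functions. The seminorms of $S(\mu)$ are $\sup\mu^{-1}|\partial^\alpha p|$. The Weyl quantization
\[
 (\ow p)\psi(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}\,p\Big(\frac{x+y}2,\xi\Big)\psi(y)\,dy\,d\xi
\]
of $p\in S(\mu)$ acts continuously on the Schwartz space $\mS$ and on $\mS'$. Identities between such operators, and their inverses, are understood on these spaces.

\begin{itemize}
\item[(A1)] We have $\ow p\,\ow q=\ow(p\sharp q)$, and $\sharp$ is a continuous bilinear map from $S(\mu_1)\times S(\mu_2)$ to $S(\mu_1\mu_2)$.

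\item[(A2)] Let $p$ and $q$ be symbols with $\partial_xp\in S(\mu_1)$, $\partial_\xi p\in S(\nu_1)$, $\partial_xq\in S(\mu_2)$ and $\partial_\xi q\in S(\nu_2)$. Then $p\sharp q-pq\in S(\mu_1\nu_2+\nu_1\mu_2)$, with bounds that are bilinear in the seminorms of these derivatives. Indeed, the semiclassical product $\sharp_h$ satisfies the bounds of (A1) uniformly for $0<h\le1$, and
\[
 p\sharp q-pq=\frac i2\sum_j\int_0^1\big(\partial_{x_j}p\,\sharp_h\,\partial_{\xi_j}q-\partial_{\xi_j}p\,\sharp_h\,\partial_{x_j}q\big)\,dh .
\]

\item[(A3)] For $p\in S(1)$, the operator $\ow p$ is bounded on $L^2$, with norm controlled by finitely many seminorms of $p$. For $p\in S(\mu)$, it is compact if $\mu\to0$ at infinity. It is trace-class if $\mu$ is integrable, and then $\Tr\ow p=(2\pi)^{-d}\int\tr p\,dX$.

\item[(A4)] If $A\in\Psi(1)$ is invertible on $L^2$, then $A^{-1}\in\Psi(1)$ \cite{Beals}.
\end{itemize}

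\noindent{\bf Sobolev spaces.}
The space $\mH(\mu)$ consists of the $\psi\in\mS'$ such that $A\psi\in L^2$ for all $A\in\Psi(\mu)$. It is preserved by $\Psi(1)$. If $B\in\Psi(\mu)$ has an inverse in $\Psi(\mu^{-1})$, then (A1) and (A3) give $\mH(\mu)=B^{-1}L^2$, with a norm $\|B\psi\|$ whose equivalence class does not depend on $B$. Consequently, $\mS$ is dense in $\mH(\mu)$, and $\mH(\mu)$ embeds compactly in $L^2$ when $\mu\to\infty$ at infinity.

\medskip\noindent{\bf Calder\'on formula} \cite[Proposition 19.1.14]{Hormander}.
\begin{itemize}
\item[(A5)] Let $A$ and $B$ be bounded operators on a Hilbert space such that $(1-BA)^L$ and $(1-AB)^L$ are trace-class for some integer $L\ge1$. Then $A$ is Fredholm and
\[
 \ind A=\Tr\,(1-BA)^L-\Tr\,(1-AB)^L.
\]
\end{itemize}

\end{document}
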